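\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\ibd}{\partial_{\mathrm I}X}
\newcommand{\Gbd}{\partial_{\mathrm G}X}
\newcommand{\bbd}{\partial_{\mathrm B}X}
\newcommand{\icl}{\overline{X}_{\mathrm I}}
\newcommand{\Gcl}{\overline{X}_{\mathrm G}}
\newcommand{\bcl}{\overline{X}_{\mathrm B}}
\newcommand{\bt}{\tau_{\mathrm B}}
\newcommand{\qt}{\tau_{\mathrm Q}}
\newcommand{\GB}{\mathcal{GB}(X)}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The bouquet boundary]{A direct identification of the bouquet boundary
in CAT(0) and hyperbolic spaces}
\author{Claude}
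\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Buckley and Falk that identify the
bouquet bordification with the ideal bordification of a complete CAT(0)
space, and with the Gromov bordification of a hyperbolic length space.
Properness is not required, and the hyperbolic space may be neither complete
nor geodesic. We also show that the two original descriptions of the bouquet
topology, by neighborhoods and as a quotient, can differ, and that the
hyperbolic theorem holds in general only for the first.
\end{abstract}

\subjclass[2020]{Primary 53C23. Secondary 51F30, 54B15}
\keywords{CAT(0) space, Gromov hyperbolic space, rough CAT(0) space, bouquet
boundary}
\maketitle

\section{Introduction}

A complete CAT(0) space $X$ has an ideal bordification $\icl=X\cup\ibd$,
built from geodesic rays. A Gromov hyperbolic space has a Gromov
bordification $\Gcl=X\cup\Gbd$, built from sequences. Buckley and Falk
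\cite{BF2} found a single construction that covers both. It applies to their
rough CAT(0) spaces \cite{BF1}, and produces a bordification
$\bcl=X\cup\bbd$ whose points at infinity are represented by
\emph{bouquets}: sequences of ever longer, almost geodesic paths that stay
uniformly close to one another.

For hyperbolic spaces, such sequences of paths go back to the roads of
V\"ais\"al\"a \cite[Section~6]{Va}. A different common generalization of the
two boundaries was later given by Fukaya and Oguni \cite{FO} for coarsely
convex spaces; see also \cite{FOY}.

Our purpose is to give simpler proofs of the two main theorems of
\cite{BF2}.

\begin{thm}\label{T:cat}
For every complete CAT(0) space $X$, the identity map of $X$ extends to a
homeomorphism from $\bcl$, with the bouquet topology, to $\icl$, with the
cone topology.
\end{thm}

\begin{thm}\label{T:hyp}
For every $\delta$-hyperbolic length space $X$, $\delta\ge0$, the identity
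map of $X$ extends to a homeomorphism from $\bcl$, with the bouquet topology,
to $\Gcl$, with the canonical topology.
\end{thm}

In both cases a bouquet is sent to the limit of the endpoints of its paths.

The term ``bouquet topology'' needs care. In \cite[Definition~6.2]{BF2} it is
introduced as a quotient topology, which we call $\qt$. It is then described
in \cite[Theorem~6.9]{BF2} by explicit neighborhoods, and both main theorems
are deduced from that description. We write $\bt$ for the topology with these
neighborhoods, and this is the one meant above. Theorem~\ref{T:cat} holds for
$\qt$ as well, but \emph{Theorem~\ref{T:hyp} is false for $\qt$}; see
Theorem~\ref{T:quot}.

The main simplification is in the hyperbolic case. In \cite{BF2}, the map
$\bbd\to\Gbd$ is a composite of three bijections, passing through loose
bouquets and loose bouquet sequences (Theorems 4.18, 5.8 and 5.15 there).
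Both main theorems also depend on a change of basepoint theorem and on a
general analysis of neighborhoods (Theorems 4.14 and 6.9). We need none of
these. Instead we use the fact that a sufficiently fast Gromov sequence gives
a bouquet whose $n$th path depends only on the $n$th term. Changing one term
does not change the limit, so nearby points have bouquets with \emph{the
same} $n$th path. This gives one comparison of neighborhoods, and the
triangle inequality gives the other. In the CAT(0) case we replace each path
by the geodesic with the same endpoints, after which ordinary convexity is
enough. No result of \cite{BF2} is assumed. We do not treat the further
results of that paper on arbitrary rough CAT(0) spaces.

Section~\ref{S:pre} fixes notation, and Section~\ref{S:short} contains two
estimates for short paths. We identify the boundaries as sets in
Section~\ref{S:bouq}, and complete the proofs of Theorems \ref{T:cat} and
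\ref{T:hyp} in Section~\ref{S:top}. Section~\ref{S:quot}, which those proofs
do not use, compares the two topologies.

\begin{thm}\label{T:quot}\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is a complete CAT(0) space, then $\qt=\bt$.
\item[(b)] If $X$ is a hyperbolic length space, then $\qt$ and $\bt$ induce
the same topology on $X$ and the same topology on $\bbd$. If $X$ is also
proper, then $\qt=\bt$.
\item[(c)] There is a geodesic hyperbolic space $X$, with an origin, for
which $(\bcl,\qt)$ is not homeomorphic to $\Gcl$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{S:pre}

Let $(X,d)$ be a length space with an arbitrary fixed origin $o$. The symbols
$\wedge$ and $\vee$ denote minimum and maximum. Put
\[
|x|=d(o,x),\qquad 2\gp xy=|x|+|y|-d(x,y),
\]
so that $\gp xy\le|x|\wedge|y|$.

Paths are parametrized by arclength. A path from $x$ to $y$ is
\emph{$h$-short} if its length is at most $d(x,y)+h$; its subpaths are then
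$h$-short too. If $\alpha:[0,\ell]\to X$ is a $1$-short path from $o$ to $a$,
then
\begin{equation}\label{E:short}
t-1\le|\alpha(t)|\le t,\qquad \gp{\alpha(t)}a\ge t-1,\qquad 0\le t\le\ell,
\end{equation}
the last inequality because
$2\gp{\alpha(t)}a\ge(t-1)+(\ell-1)-(\ell-t)$.

\subsection{The ideal boundary}
Let $X$ be complete CAT(0); see \cite[II.1, II.8]{BH} for background. Each
$y\in\icl$ is joined to $o$ by a unique geodesic segment or ray. We write it
as $\sigma_y:[0,\infty)\to X$, with $\sigma_y(0)=o$, and with $\sigma_y(t)=y$
for $t\ge|y|$ if $y\in X$. We put $|y|=\infty$ for $y\in\ibd$.

For $x,y\in\icl$ and finite $T>0$, we have
\begin{equation}\label{E:convex}
d(\sigma_x(t),\sigma_y(t))\le\frac{2t}T\,d(\sigma_x(T),\sigma_y(T)),
\qquad 0\le t\le T\le|x|.
\end{equation}
Indeed, let $K=d(\sigma_x(T),\sigma_y(T))$ and $\ell=|\sigma_y(T)|$, so that
$0\le T-\ell\le K$. Comparison with the plane gives
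$d(\sigma_x(t),\sigma_y(t\ell/T))\le tK/T$, and $0\le t-t\ell/T\le tK/T$.

In the \emph{cone topology}, a neighborhood basis at a point of $X$ consists
of the metric balls about it, and one at $x\in\ibd$ consists of the sets
\[
U(x,r,t)=\{y\in\icl\mid d(\sigma_x(t),\sigma_y(t))<r\},\qquad r,t>0.
\]
(The condition $|y|>t$ is often added. By \eqref{E:convex}, the smaller set
so obtained contains $U(x,1\wedge\frac r2,t+1)$, so the topology is the
same.)

\subsection{The Gromov boundary}
Let $X$ be $\delta$-hyperbolic; see \cite{Va} for background. We use
hyperbolicity only in the form
\[
\gp xz\ge\bigl(\gp xy\wedge\gp yz\bigr)-\delta,\qquad x,y,z\in X.
\]
Points of $\Gbd$ are represented by \emph{Gromov sequences} $(a_i)$, those
with $\gp{a_i}{a_j}\to\infty$ as $i,j\to\infty$. Two of them represent the
same point when $\gp{a_i}{b_j}\to\infty$. A point of $X$ is represented by
its constant sequence.

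In the \emph{canonical topology}, a neighborhood basis at a point of $X$
again consists of balls. One at $x\in\Gbd$ consists of the sets $V(x,R)$,
$R>0$, where $y\in V(x,R)$ means that
\[
\liminf_{i,j\to\infty}\gp{a_i}{b_j}>R
\]
for some representatives $(a_i)$ of $x$ and $(b_j)$ of $y\in\Gcl$. This
topology is Hausdorff and first countable, and $X$ is open and dense.

\section{Short paths in rough CAT(0) spaces}\label{S:short}

\begin{dfn}[\cite{BF1}]\label{D:rcat}
Let $C>0$. Consider a triangle in $X$ with vertex set $A$ and $h$-short
sides, where $h\le1/(1\vee\operatorname{diam}A)$, together with a Euclidean
triangle having the same distances between vertices. A \emph{comparison
point} for a point $u$ on a side is a point $\bar u$ that cuts the
corresponding Euclidean side into two pieces, each no longer than the
corresponding subpath cut off by $u$. The space $X$ is \emph{$C$-rCAT(0)} if
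$d(u,v)\le\|\bar u-\bar v\|+C$ for all such triangles, all $u,v$ on different
sides, and all comparison points $\bar u,\bar v$.
\end{dfn}

Every CAT(0) space and every hyperbolic length space is $C$-rCAT(0) for some
$C$ \cite{BF1}, which is why its bouquet bordification is defined. We fix any
such $C$, and set
\[
c=2C+2,\qquad L_n=c^n,\qquad D(t)=\frac1{1\vee2t}.
\]
A \emph{standard path} to $a\in X$ is a $D(|a|)$-short path from $o$ to $a$.

The first estimate is a version of \cite[Theorem~4.5]{BF1}.

\begin{lem}\label{L:cat}
Suppose $X$ is complete CAT(0), and $\alpha:[0,\ell]\to X$ is a
$1/(1\vee|x|)$-short path from $o$ to $x$. Then
$d(\alpha(t),\sigma_x(t))\le2$ for $0\le t\le\ell$.
\end{lem}

\begin{proof}
Write $t=\lambda\ell$ with $0\le\lambda\le1$, and let $u=\alpha(t)$.
Shortness gives $\ell^2-|x|^2\le3$. By the CAT(0) inequality for the geodesic
triangle with vertices $o,x,u$,
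\begin{align*}
d(u,\sigma_x(\lambda|x|))^2
&\le(1-\lambda)|u|^2+\lambda d(u,x)^2-\lambda(1-\lambda)|x|^2\\
&\le\lambda(1-\lambda)(\ell^2-|x|^2)\le1,
\end{align*}
since $|u|\le\lambda\ell$ and $d(u,x)\le(1-\lambda)\ell$. Finally,
$0\le t-\lambda|x|\le1$.
\end{proof}

Part (a) of the second estimate is the tripod lemma \cite[2.15]{Va}. Part (b)
combines it with the simplest case of rough convexity \cite[Lemma~4.7]{BF1}.
When $X$ is $\delta$-hyperbolic, we always write $\kappa=4\delta+2$.

\begin{lem}\label{L:tripod}
Suppose $X$ is $\delta$-hyperbolic, and $\alpha,\alpha'$ are $1$-short paths
from $o$ to $a,b$, respectively.
\begin{enumerate}
\item[(a)] If $0\le T\le\gp ab$, then $d(\alpha(T),\alpha'(T))\le\kappa$.
\item[(b)] If both paths are standard and $\gp ab\ge\kappa L_n$, then
$d(\alpha(t),\alpha'(t))\le c$ for $0\le t\le L_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=\alpha(T)$ and $v=\alpha'(T)$. By \eqref{E:short} and hyperbolicity
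along the chain $u,a,b,v$,
\[
T-1-2\delta\le\gp uv\le T-d(u,v)/2.
\]
This proves (a).

For (b), take $T=\kappa L_n$. The restrictions of $\alpha,\alpha'$ to $[0,T]$
are $1/(2T)$-short, and $\operatorname{diam}\{o,u,v\}\le2T$. After joining
$u$ to $v$ by a $1/(2T)$-short path, we may apply Definition~\ref{D:rcat}.
The points a fraction $t/T$ of the way along the two Euclidean sides issuing
from $\bar o$ are comparison points for $\alpha(t)$ and $\alpha'(t)$. Hence
$d(\alpha(t),\alpha'(t))\le\kappa t/T+C\le1+C\le c$.
\end{proof}

\section{Bouquet constructions}\label{S:bouq}

\subsection{Definitions}
The notions in this subsection are those of \cite{BF2}.

\begin{dfn}
A \emph{bouquet} is a sequence $\beta$ of paths $\beta_n:[0,\ell_n]\to X$,
$n\ge1$, from $o$ to points $x_n$ called its \emph{tips}, such that $\beta_n$
is $1/(1\vee|x_n|)$-short, $\ell_n$ increases to infinity, and
\[
d(\beta_m(t),\beta_n(t))\le w,\qquad 0\le t\le\ell_m\wedge\ell_n,
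\]
for some constant $w$, which we call a \emph{width} of $\beta$. Bouquets
$\beta,\beta'$ are \emph{asymptotic} if $d(\beta_m(t),\beta'_n(t))$ is
bounded over all $m,n,t$ for which it is defined. The set of asymptotic
classes is $\bbd$, and $\bcl=X\cup\bbd$.
\end{dfn}

A family of shortness functions is allowed in \cite{BF2}. Its largest member
is $1/(1\vee t)$, so the set of bouquets is the same as ours.

\begin{dfn}
A bouquet is \emph{standard} if its paths are standard, $\ell_n=L_n$, and $c$
is a width. If $\alpha:[0,\ell]\to X$ is a standard path, its \emph{finite
bouquet} is the sequence of maps $\beta_n(t)=\alpha(t\wedge\ell)$,
$0\le t\le L_n$. Its tips are the points $\beta_n(L_n)$, and any $w\ge0$
counts as a width.

Let $\GB$ be the set of all standard bouquets and finite bouquets. The map
$q:\GB\to\bcl$ sends a standard bouquet to its class, and the finite bouquet
of $\alpha$ to the endpoint of $\alpha$.
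\end{dfn}

\subsection{Bouquets and geodesic rays}
The next proof adapts the classical construction of an asymptotic ray
\cite[II.8.2]{BH}.

\begin{prop}\label{P:cat}
Suppose $X$ is complete CAT(0). The tips of a bouquet $\beta$ of width $w$
converge to a point $x\in\ibd$, and
\begin{equation}\label{E:ray}
d(\beta_m(t),\sigma_x(t))\le w+2,\qquad m\ge1,\quad 0\le t\le\ell_m.
\end{equation}
The map $\beta\mapsto x$ induces a bijection $\bbd\to\ibd$.
\end{prop}

\begin{proof}
Let $n\ge m$. By Lemma~\ref{L:cat}, for $t\le\ell_m$ we have
\[
d(\beta_m(t),\sigma_{x_n}(t))\le w+2,\qquad
d(\sigma_{x_m}(t),\sigma_{x_n}(t))\le w+4.
\]
For $t<|x_m|$, inequality \eqref{E:convex} with $T=|x_m|$ bounds the second
distance by $2t(w+4)/|x_m|$. Thus $(\sigma_{x_n}(t))_n$ is a Cauchy sequence
for each $t$. The pointwise limit is a geodesic ray $\sigma_x$, and letting
$n\to\infty$ in the first inequality gives \eqref{E:ray}.

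By \eqref{E:convex}, rays from $o$ at bounded distance coincide. So
\eqref{E:ray} shows that two bouquets are asymptotic exactly when they give
the same $x$. Every $x\in\ibd$ comes from the standard bouquet
$(\sigma_x|_{[0,L_n]})_n$.
\end{proof}

\subsection{Bouquets and Gromov sequences}
The following lemma needs no curvature assumption.

\begin{lem}\label{L:tips}
Let each of $\beta,\beta'$ be a bouquet or a finite bouquet, of width $w$,
with tips $(x_j)$ and $(y_k)$, respectively. If $u$ lies on $\beta_m$ and $v$
lies on $\beta'_n$, then
\[
\gp{x_j}{y_k}\ge|u|-d(u,v)-w-1,\qquad j\ge m,\quad k\ge n.
\]
\end{lem}

\begin{proof}
We have $d(u,x_j)\le|x_j|-|u|+w+1$. For a bouquet, with $u=\beta_m(t)$, this
follows from $d(u,x_j)\le w+\ell_j-t$ and \eqref{E:short}. For a finite
bouquet it holds because $u$ lies on a $1$-short path from $o$ to $x_j$.
The same applies to $v$ and $y_k$, so the triangle inequality along
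$x_j,u,v,y_k$ gives
\[
2\gp{x_j}{y_k}\ge|u|+|v|-d(u,v)-2w-2.
\]
Now use $|v|\ge|u|-d(u,v)$.
\end{proof}

Call a sequence $(a_i)$ in a $\delta$-hyperbolic space \emph{fast} if
\[
\gp{a_i}{a_j}\ge\kappa L_i\qquad\text{whenever }i\le j.
\]
Every Gromov sequence has a fast subsequence. The construction in (b) below
is of the kind used for roads in \cite{Va} and at the end of \cite{BF2}. The
factor $\kappa$ makes the result standard without any reindexing.

\begin{prop}\label{P:hyp}
Suppose $X$ is $\delta$-hyperbolic.
\begin{enumerate}
\item[(a)] The tips of a bouquet form a Gromov sequence, and this induces a
bijection $\bbd\to\Gbd$.
\item[(b)] Let $(a_n)$ be a fast sequence representing $x\in\Gbd$, and let
$\alpha_n$ be any standard path to $a_n$. Then $(\alpha_n|_{[0,L_n]})_n$ is a
standard bouquet whose tips represent $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with (b). Since $|a_n|\ge L_n$ and $D$ is nonincreasing, the
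restrictions are defined and are standard paths. Lemma~\ref{L:tripod}(b)
shows that $c$ is a width. The tips satisfy $\gp{x_n}{a_n}\ge L_n-1$ by
\eqref{E:short}, so by hyperbolicity they form a Gromov sequence equivalent
to $(a_n)$.

For (a), suppose that $\beta,\beta'$ are asymptotic, possibly equal. In
Lemma~\ref{L:tips} we can make $|u|$ arbitrarily large while $d(u,v)$ stays
bounded, so $\gp{x_j}{y_k}\to\infty$. The map is therefore well defined, and
it is surjective by (b).

Conversely, suppose that $\beta,\beta'$ have width $w$ and equivalent
sequences of tips. Given $t$, choose $k$ with $\gp{x_k}{y_k}\ge t$. Then
$d(\beta_k(t),\beta'_k(t))\le\kappa$ by Lemma~\ref{L:tripod}(a). Hence
$d(\beta_m(t),\beta'_n(t))\le\kappa+2w$ whenever this distance is defined,
which proves injectivity.
\end{proof}

\section{The bouquet topology}\label{S:top}

\begin{dfn}[{see \cite[Theorem~6.9]{BF2}}]
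For $x\in\bbd$, $r>0$, $n\ge1$ and $0<t\le L_n$, let $S(x,r;n,t)$ be the set
of $y\in\bcl$ such that
\[
d(\beta_n(t),\beta'_n(t))<r\quad
\text{for some }\beta\in q^{-1}(x),\ \beta'\in q^{-1}(y).
\]
The \emph{bouquet topology} $\bt$ has these sets as a neighborhood basis at
$x$, and metric balls as a neighborhood basis at each point of $X$.
\end{dfn}

We identify $\bcl$ with $\icl$ or $\Gcl$ by Proposition \ref{P:cat} or
\ref{P:hyp}. It remains to show that, at each boundary point $x$, the sets
$S(x,r;n,t)$ form a neighborhood basis for the classical topology. This will
also prove that they do define a topology.

\begin{proof}[Proof of Theorem~\ref{T:cat}]
Every $y\in\icl$ has the representative
\[
s(y):=(\sigma_y|_{[0,L_n]})_n\in q^{-1}(y).
\]
Every $\beta\in q^{-1}(y)$ satisfies $d(\beta_n(t),\sigma_y(t))\le c+2$ for
$t\le L_n$. This is \eqref{E:ray} if $y\in\ibd$. If $y\in X$, it follows from
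Lemma~\ref{L:cat} until the path ends, and afterwards both points equal $y$.
Therefore
\[
U(x,r,t)\subset S(x,r;n,t)\subset U(x,r+2c+4,t).
\]
As in \cite{BF2}, we finish by rescaling: given $r,t>0$, inequality
\eqref{E:convex} shows that, for all large $n$,
\[
S(x,1;n,L_n)\subset U(x,2c+5,L_n)\subset U(x,r,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hyp}]
Lemma~\ref{L:tips}, applied with $u=\beta_n(L_n)$ and $v=\beta'_n(L_n)$,
gives
\[
S(x,1;n,L_n)\subset V(x,R)\qquad\text{whenever }L_n\ge R+c+3.
\]
It now suffices to prove that
\[
V(x,\kappa L_n)\subset S(x,r;n,t)\qquad
\text{for all }n\ge1,\ r>0,\ 0<t\le L_n.
\]

Let $y\in V(x,\kappa L_n)$. By passing to subsequences, we obtain
representatives $(a_i)$ of $x$ and $(b_j)$ of $y$ such that
\[
\gp{a_i}{b_j}\ge\kappa L_n\qquad\text{for all }i,j,
\]
where $(a_i)$ is fast, and $(b_j)$ is fast or constant according as
$y\in\Gbd$ or $y\in X$. In particular $|b_n|\ge\kappa L_n$. Hence the
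sequence
\[
a_1,\dots,a_{n-1},\,b_n,\,a_{n+1},\dots
\]
is also fast, and it still represents $x$.

Choose a standard path $\alpha$ to $b_n$. By Proposition~\ref{P:hyp}(b), some
$\beta\in q^{-1}(x)$ has $\beta_n=\alpha|_{[0,L_n]}$. So does some
$\beta'\in q^{-1}(y)$: apply the same proposition to $(b_j)$ if $y\in\Gbd$,
and take the finite bouquet of $\alpha$ if $y\in X$. Thus $\beta_n=\beta'_n$,
and $y\in S(x,r;n,t)$.
\end{proof}

\section{The quotient topology}\label{S:quot}

In this section $X$ is either complete CAT(0) or $\delta$-hyperbolic. Give
$\GB$ the coarsest topology for which all the evaluations
$\beta\mapsto\beta_n(t)$, $0\le t\le L_n$, are continuous.\footnote{The
product preceding \cite[Definition~6.2]{BF2} is printed with $0\le t\le n$.
We use $0\le t\le L_n$, the range in which its projections are used there.}
The topology $\qt$ on $\bcl$ is the quotient topology for $q$.

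\begin{lem}\label{L:cont}
The map $q:\GB\to(\bcl,\bt)$ is continuous. Equivalently, $\bt\subset\qt$.
\end{lem}

\begin{proof}
Let $x=q(\beta)$. If $x\in\bbd$, then $q$ maps the neighborhood
$\{\beta'\mid d(\beta'_n(t),\beta_n(t))<r\}$ of $\beta$ into $S(x,r;n,t)$.

If $x\in X$ and $r>0$, choose $n$ with $L_n\ge|x|+r+1$, so that
$\beta_n(L_n)=x$. Suppose $d(\beta'_n(L_n),x)<r$. Then
$|\beta'_n(L_n)|<L_n-1$. By \eqref{E:short}, $\beta'$ must be the finite
bouquet of a path of length less than $L_n$, so
$q(\beta')=\beta'_n(L_n)$ is within distance $r$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quot}(a)]
Each map $y\mapsto\sigma_y(t)$ is continuous in the cone topology. At ideal
points this holds by definition. On $X$ the map is the nearest point
projection onto a closed ball, and so is $1$-Lipschitz \cite[II.2.4]{BH}.
Thus $s:(\bcl,\bt)\to\GB$ is continuous. Since $q\circ s$ is the identity,
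$\qt\subset\bt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quot}(b)]
Let $F$ be $\qt$-closed, and suppose that $y_k\in F$ and $y_k\to x$ in $\bt$.
By Lemma~\ref{L:cont} and first countability, it suffices to show that
$x\in F$ in the three cases below. In each case we find some
$\beta\in q^{-1}(x)$ in the closure of the closed set $q^{-1}(F)$.

\emph{Case 1: $x,y_k\in X$.} Let $\beta$ be the finite bouquet of a
$D(|x|)/2$-short path from $o$ to $x$. Prolong this path to $y_k$ by paths
whose lengths tend to $0$. Since $D$ is continuous, the prolonged paths are
eventually standard. Their finite bouquets converge to $\beta$.

\emph{Case 2: $x,y_k\in\Gbd$.} Represent $x$ by a sequence with
$\gp{a_i}{a_j}\ge\kappa L_i+2\delta$ for $i\le j$, and build $\beta$ from it
by Proposition~\ref{P:hyp}(b). Given $N$, choose
$y_k\in V(x,\kappa L_N+2\delta)$, and let $(a'_l)$ and $(b_j)$ be
representatives of $x$ and $y_k$ that witness this. Hyperbolicity along the
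chain $a_i,a_l,a'_l,b_j$, with $l$ large, gives
$\gp{a_i}{b_j}\ge\kappa L_i$ for $i\le N$ and all large $j$. After passing to
a subsequence of $(b_j)$, the sequence
$a_1,\dots,a_N,b_{N+1},b_{N+2},\dots$ is therefore fast. So some element of
$q^{-1}(y_k)$ has the same first $N$ paths as $\beta$, and $N$ is arbitrary.

\emph{Case 3: $X$ is proper, $x\in\Gbd$, and $y_k\in X$.} Choose standard
paths to the points $y_k$. Since $|y_k|\to\infty$ and $D(|y_k|)\to0$, the
Arzel\`a--Ascoli theorem gives a subsequence converging pointwise to a
geodesic ray $\gamma$. The corresponding finite bouquets converge to
$\beta=(\gamma|_{[0,L_n]})_n$. As $\bt$ is Hausdorff, Lemma~\ref{L:cont}
gives $q(\beta)=x$.
\end{proof}

The following example proves Theorem~\ref{T:quot}(c). The space appears, for
a different purpose, in \cite[Example~4.21]{BF2}.

\begin{exa}
Let $o=(0,0)$, and give
\[
X=\{o\}\cup\bigl((0,1)\times(0,\infty)\bigr)
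\]
the Euclidean metric. This set is convex, hence geodesic. It is hyperbolic
because projection to the second coordinate changes distances by at most $1$.
The points $(1/2,n)$ form a Gromov sequence, so $\bbd\ne\emptyset$. However,
no geodesic ray in $X$ starts at $o$.

Consider the closed set
\[
Z=\{\beta\in\GB\mid\beta_m=\beta_n|_{[0,L_m]}\text{ whenever }m\le n\}.
\]
It contains every finite bouquet. The paths of a standard bouquet in $Z$
would be the initial segments of a single infinite path from $o$. Each
compact subpath would be $D(L_n-1)$-short for all large $n$, so this path
would be a geodesic ray, which is impossible. Thus $Z=q^{-1}(X)$, and $X$ is
$\qt$-closed. It is also $\qt$-open, by Lemma~\ref{L:cont}. Hence
$(\bcl,\qt)$ is disconnected, whereas $\Gcl$ is connected because it has the
connected dense subset $X$.
\end{exa}

The step in \cite{BF2} that fails here is the beginning of the proof of
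Theorem~6.9, where the sets $S(x,r;n,t)$ are taken to be $\qt$-open. They are
images of open sets under $q$, but $q$ need not be an open map.

\end{document}
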